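# ROLLING TACHYONS AT GENERIC WAVELENGTH

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the inhomogeneous decay of a bosonic D-brane to all orders in the tachyon amplitude, away from the special momentum $k^2=1/2$ at which the world-sheet theory factorizes. For any wave packet with $k^2<3/4$ the series for the stress tensor converges at early times. A singularity follows in finite time if all modes reach their minimum at a common point. For a single wave we express the stress tensor as a sum over Young diagrams. When $1/2<k^2<3/4$ the singularity is not confined to an array of walls: the pressure ceases to be analytic at every point of space within a finite time. We also find a closed-form solution, modulated in two directions, whose pressure diverges on an entire time slice.

## 1 Introduction and Summary

An unstable D-brane has a continuum of growing modes, so its generic decay is inhomogeneous. Following Sen [2,3], Larsen, Naqvi and Terashima [1] studied the profile (with $\alpha'=1$)

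$$T(X)=2\lambda\, e^{\omega X^0}\cos kY,\qquad \omega^2+k^2=1, \tag{1}$$

at $k^2=1/2$, where it reduces to two decoupled homogeneous decays. Their stress tensor is a rational function of

$$a=-2\pi\lambda\, e^{\omega x^0+iky} \tag{2}$$

and $\bar a$. It is singular only at the isolated points $a=1$ of the $(x^0,y)$ plane. It can therefore be continued past the time $x^0_*$ at which $|a|=1$, and the energy lost at these points is attributed to an array of codimension one branes.

Later work added gauge fields at the same special momentum [4], expanded in spatial derivatives [5] or to first order about the homogeneous decay [6], and related the problem to a Thirring model [7]. Bagchi and Sen [8] showed that profiles of the type (1) are exactly marginal for all $k^2<3/4$. For a related brane–antibrane system they computed the first few terms of the pressure numerically. To our knowledge two questions have remained open.

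* Does the perturbation series define a stress tensor for general profiles, and is the finite-time singularity a general feature?
* Is the singularity always confined to an array, so that the solution can be continued to a final state?

We obtain the following results. Throughout, *singular* means not real analytic.

1. For **any wave packet** supported in $k^2\le k_{\max}^2<3/4$, the series converges at early times to a conserved stress tensor. If all modes have a minimum at a common point, a singularity forms there in finite time. This includes (1) for every $0<k^2<3/4$.
2. For (1) the stress tensor is given to all orders by (16), (17), (19) and (20).
3. For $1/2<k^2<3/4$ it **cannot be continued to the time $x^0_*$ along any path in spacetime**. At every $y$ the pressure $T_{yy}$ meets a singularity, even where the tachyon rolls towards its stable vacuum. The isolated singularities of [1] are thus lost under an arbitrarily small increase of $k$.
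4. On both sides of $k^2=1/2$ we sum the leading correction in closed form. It has a branch point on the whole slice $x^0=x^0_*$.
5. Two crossed waves in a magnetic field give the closed forms (28) and (29). A second wave of any nonzero amplitude makes the pressure diverge everywhere before the array can form.

We treat only the bosonic string and do not show that the singularities in results 1 and 3 are divergences. For $k^2<1/2$ we establish only a weaker version of result 3, valid near $k^2=1/2$.

Section 2 treats wave packets, and section 3 computes the stress tensor of (1). Section 4 examines the final state. Section 5 solves the two-dimensional example.

## 2 Rolling Wave Packets

### 2.1 Generalities

Consider

$$T(X)=\int d\lambda(\vec k)\,e^{p\cdot X},\qquad p_\mu=(\omega,i\vec k),\qquad \omega=\sqrt{1-\vec k^2}.$$

Here $d\lambda$ is a finite complex measure with $d\lambda(-\vec k)=\overline{d\lambda(\vec k)}$, supported in $\omega\ge\omega_0>1/2$. We may take $\omega_0\le1/\sqrt2$. The vectors $q=(\omega,\vec k)$ have unit Euclidean length, and $p_i\cdot p_j=-q_i\cdot q_j$.

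We use the definitions of [1]. The disk propagator is $-\eta^{\mu\nu}(\log|z-z'|+\log|1-z\bar z'|)$, and the zero modes $x^\mu$ are left unintegrated. Expanding $e^{-\int dt\,T}$ leads to the averages

$$\langle\!\langle O\rangle\!\rangle=\sum_{N\ge0}\frac{(-2\pi)^N}{N!}\int\prod_{i=1}^N d\lambda(\vec k_i)\,e^{p_i\cdot x}\,\frac{dt_i}{2\pi}\;W_N\,O,\qquad W_N=\prod_{i<j}|z_i-z_j|^{2q_i\cdot q_j}, \tag{3}$$

where $z_i=e^{it_i}$. The partition function is ${\cal B}=\langle\!\langle1\rangle\!\rangle$. The stress tensor is $T_{\mu\nu}=-\frac12{\cal T}_p({\cal B}\eta_{\mu\nu}+{\cal A}_{\mu\nu})$, where ${\cal A}_{\mu\nu}$ is the expectation value of $2\!:\!\partial X_\mu\bar\partial X_\nu(0)\!:$. Our overall sign is opposite to that of [1], so that $T_{00}$ is the energy density.

The image charge contributes $\eta_{\mu\nu}{\cal B}$ to ${\cal A}_{\mu\nu}$. Contracting $\partial X_\mu(0)$ with the $i$th vertex gives $p_{i\mu}\bar z_i$. Hence

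$$T_{\mu\nu}=-{\cal T}_p\,\Big\langle\!\!\Big\langle\,\eta_{\mu\nu}+\sum_{i,j}p_{i\mu}\,p_{j\nu}\,\bar z_iz_j\Big\rangle\!\!\Big\rangle . \tag{4}$$

This is symmetric because $W_N$ is invariant under $t_i\to-t_i$. Along any brane direction on which $T$ does not depend, the pressure is $-{\cal T}_p{\cal B}$.

Conservation holds term by term. Let $Q=\sum_i q_i$. The change of variables $z\to f(z)=(z+\epsilon)/(1+\bar\epsilon z)$ multiplies $W_N\prod dt_i$ by $\prod_i|f'(z_i)|^{Q\cdot q_i}$. Apply it to the integral of $z_jW_N$ and differentiate with respect to $\epsilon$ at zero. The result is

$$\int\prod_i dt_i\;W_N\Big(1-z_j\sum_i(Q\cdot q_i)\,\bar z_i\Big)=0 .$$

Multiplying by $p_{j\nu}$ and summing over $j$ gives $\partial^\mu T_{\mu\nu}=0$.

### 2.2 Convergence

We decompose the logarithm by length scales, as in the stability estimates for Coulomb systems [9]. Give the arcs $I=[u,u+s]$, with $0<s\le\pi$, the measure

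$$dm=w(s)\,du\,ds,\qquad w(s)=\frac1{4\sin^2(s/2)},\qquad s^{-2}\le w(s)\le s^{-2}+\tfrac14 .$$

For two points at angular distance $\theta\le\pi$, the arcs containing both have measure

$$\int_0^\pi(s-\theta)_+\,w(s)\,ds=-\log\sin\frac\theta2 . \tag{5}$$

Indeed, the two sides have the same second derivative, and both vanish with their first derivative at $\theta=\pi$. Averaging (5) over $\theta$ gives $\int_0^\pi s^2w\,ds=2\pi\log2$.

Let $n_I$ be the number of vertices in $I$, and let $Q_I$ be the sum of their $q_i$. By (5),

$$\log W_N=(|Q|^2-N)\log2-\int dm\,\big(|Q_I|^2-n_I\big).$$

Split the integral at $s_0=\pi/N$. For $s>s_0$ use

$$\int du\,n_I=sN,\qquad\int du\,|Q_I|^2=\frac{s^2}{2\pi}|Q|^2+\int du\,\Big|Q_I-\frac s{2\pi}Q\Big|^2 .$$

The terms proportional to $|Q|^2$ cancel up to $|Q|^2\int_0^{s_0}s^2w\,ds/2\pi=O(N)$. Also $N\int_{s_0}^\pi sw\,ds=N\log N+O(N)$. Therefore

$$\log W_N=N\log N+O(N)-\int_{s>s_0}\!dm\,\Big|Q_I-\frac s{2\pi}Q\Big|^2+\int_{s<s_0}\!dm\,\big(n_I-|Q_I|^2\big), \tag{6}$$

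with an absolute constant in $O(N)$.

For an upper bound we drop the first integral. Put $\delta=2-4\omega_0^2$, so that $0\le\delta<1$. Then

$$n_I-|Q_I|^2\le\delta\,(n_I-1)_+ . \tag{7}$$

Both sides vanish for $n_I\le1$. For $n=n_I\ge2$ we have $|Q_I|\ge\omega_0n$, and

$$\delta(n-1)-n+\omega_0^2n^2=(n-2)+\omega_0^2(n-2)^2\ge0 .$$

Let $g_i$ be the gaps between neighboring vertices. Since $(n_I-1)_+$ counts the gaps contained in $I$, the last integral in (6) is at most

$$\delta\sum_i\int_0^{s_0}(s-g_i)_+\,w\,ds\le\delta\sum_i\log_+\frac{s_0}{g_i}+O(N).$$

Now use $\log_+(1/v)\le v-\log v$ and $\sum_i g_i/s_0=2N$. This gives

$$W_N\le e^{O(N)}N^N\prod_i(Ng_i)^{-\delta}. \tag{8}$$

The normalized gaps $g_i/2\pi$ are uniformly distributed on a simplex. The mean of $\prod_i(g_i/2\pi)^{-\delta}$ is therefore the Dirichlet integral $\Gamma(N)\Gamma(1-\delta)^N/\Gamma(N-N\delta)=e^{O(N)}N^{\delta N}$. We conclude that

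$$\frac1{N!}\int\prod_i\frac{dt_i}{2\pi}\,W_N\le C^N, \tag{9}$$

where $C$ depends only on $\omega_0$.

The insertion in (4) is bounded by $1+N^2$. Thus ${\cal B}$ and $T_{\mu\nu}$ converge absolutely, and are analytic, whenever $2\pi C\int|d\lambda|\,e^{\omega x^0}<1$. This holds at all sufficiently early times.

### 2.3 The Critical Time

Suppose all modes have a minimum at $\vec x_0$, meaning that $-e^{i\vec k\cdot\vec x_0}d\lambda$ is a nonzero positive measure. Examples are (1) and any sum of cosines with linearly independent wave vectors, with arbitrary amplitudes and phases. At $\vec x_0$ every term of ${\cal B}$ is positive. We bound it from below by restricting the integrals.

Normalize the positive measure to a probability. Let $\bar q$ be the mean of $q$ and put $\xi=q-\bar q$. For unit vectors $e$ in the span of the support of $\xi$, the negative part of $\xi\cdot e$ has a positive mean, continuous in $e$. By compactness and $|\xi|\le2$, there is an $\eta>0$ such that $\xi\cdot e\le-\eta$ with probability at least $\eta$, for every such $e$.

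Impose this condition on each $\xi_{j+1}$, with $e$ along $S_j=\xi_1+\dots+\xi_j$. No condition is needed if $S_j=0$. Then $|S_{j+1}|^2\le|S_j|^2-2\eta|S_j|+4$, so $|S_j|\le2+2/\eta$ for all $j$. These sequences have probability at least $\eta^N$.

Next restrict $t_j$ to the interval $\frac{2\pi}N[j,j+\frac12]$. Arcs shorter than $s_0$ then hold at most one vertex, so the last integral in (6) vanishes. Every arc holds $Ns/2\pi+O(1)$ consecutive vertices. Hence $|Q_I-sQ/2\pi|$ is bounded independently of $N$, and the first integral in (6) is $O(N)$. On the restricted region, therefore,

$$W_N\ge e^{-O(N)}N^N. \tag{10}$$

The region has volume $(2N)^{-N}$, and its $N!$ relabelings are disjoint. For $x^0>0$ the $N$th term of ${\cal B}(x^0,\vec x_0)$ is thus at least $(c\,e^{x^0/2})^N$, with $c>0$.

It follows that

$${\cal B}(x^0,\vec x_0)=\int_0^\infty e^{Ex^0}\,d\mu(E),\qquad d\mu\ge0, \tag{11}$$

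has a finite abscissa of convergence $x^0_c$. Landau's theorem [10] states that the Laplace transform of a positive measure is singular at the real point of its abscissa of convergence. So **${\cal B}$ is singular at $(x^0_c,\vec x_0)$**.

Nothing is singular earlier. At any $\vec x$, the terms of (4) are dominated by those of (11) times $1+N^2$, and $N\le2E$.

## 3 Decay at a Single Wavelength

We now specialize to (1) with $0<k^2<3/4$, and define

$$\gamma=\omega^2-k^2=1-2k^2\in(-\tfrac12,1). \tag{12}$$

The solution of [1] has $\gamma=0$. The homogeneous decay has $\gamma=1$.

### 3.1 ${\cal B}(x)$

As in [1,11], vertices of one kind are the eigenvalues of a unitary matrix. With normalized Haar measures,

$${\cal B}=\sum_{m,n\ge0}Z_{mn}\,a^m\bar a^n,\qquad Z_{mn}=\int_{U(m)}\!dU\int_{U(n)}\!dV\,|K|^2,\qquad K=\det(1-U\otimes V^{-1})^\gamma . \tag{13}$$

The power is defined factor by factor, on the principal branch.

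By section 2.3 the first singularity occurs at some $a=r_c>0$, that is, on the array of minima of $T$. The mean of $\log|K|$ vanishes, so Jensen's inequality gives $Z_{mn}\ge1$. Moreover $\log Z_{mn}$ is convex in $\gamma$, vanishes at $\gamma=0$, and equals $\log\binom{m+n}m$ at $\gamma=1$. Using also (9) at $\gamma=-1/4$, we find

$$r_c\le1,\qquad r_c\ge2^{-\gamma}\ \ (\gamma\ge0),\qquad r_c=1-O(|\gamma|)\ \ (\gamma\to0). \tag{14}$$

In particular $x^0_c\le x^0_*$ at every wavelength.

To evaluate (13) we expand in characters, a method applied to other circular Coulomb gases in [12]. We use standard facts about symmetric functions [13]. Let ${\cal F}$ be the space with orthonormal basis the Schur functions $s_\alpha$, where $\alpha$ is a Young diagram with $|\alpha|$ boxes and $\ell(\alpha)$ rows. On $U(m)$ the $s_\alpha$ with $\ell(\alpha)\le m$ are orthonormal and the others vanish. Let $\Pi_m$ project onto the former.

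The power sums $\tau_\sigma=\prod_j{\rm tr}\,U^{\sigma_j}=\sum_\alpha\chi^\alpha_\sigma s_\alpha$ are orthogonal in ${\cal F}$, with squared norm $z_\sigma$. Here $\chi^\alpha_\sigma$ are the symmetric group characters and $z_\sigma$ is the order of the centralizer of the class $\sigma$. Define a symmetric operator $\rho$ by

$$\rho\,\tau_\sigma=(-\gamma)^{\ell(\sigma)}\tau_\sigma,\qquad\rho_{\alpha\beta}=\sum_\sigma\frac{(-\gamma)^{\ell(\sigma)}}{z_\sigma}\chi^\alpha_\sigma\chi^\beta_\sigma\quad(|\alpha|=|\beta|). \tag{15}$$

It preserves the number of boxes. We then have

$$K=\exp\Big(-\gamma\sum_{r\ge1}\frac1r\,{\rm tr}\,U^r\,{\rm tr}\,V^{-r}\Big)=\sum_{\alpha,\beta}\rho_{\alpha\beta}\,s_\alpha(U)\,\overline{s_\beta(V)} .$$

This expansion holds in $L^2$. To see this, replace $U$ by $\kappa U$ and let $\kappa\uparrow1$. Dominated convergence applies, by (9) and the bounds $\frac12|1-z|\le|1-\kappa z|\le2$ for $|z|=1$. Parseval's identity gives $Z_{mn}={\rm Tr}\,(\Pi_m\rho\,\Pi_n\rho)$, and so

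$${\cal B}=\frac1{|1-a|^2}\sum_{\alpha,\beta}\rho_{\alpha\beta}^2\;a^{\ell(\alpha)}\bar a^{\ell(\beta)} . \tag{16}$$

### 3.2 $T_{\mu\nu}(x)$

In the $(x^0,y)$ plane each nonconstant term of (4) is a symmetric $2\times2$ matrix that annihilates its total momentum. This fixes it up to a factor, so the components derive from a single series $\Phi=\sum\Phi_{mn}a^m\bar a^n$:

$$T_{00}={\cal T}_p(1-\partial_y^2\Phi),\qquad T_{0y}=-{\cal T}_p\,\partial_0\partial_y\Phi,\qquad T_{yy}=-{\cal T}_p(1+\partial_0^2\Phi). \tag{17}$$

For $m\ge1$ we have $\int dU\,|{\rm tr}\,U|^2=1$, which gives $\Phi_{m0}=\Phi_{0m}=1/m^2$. For the remaining coefficients consider

$${\cal D}\equiv-\frac{\omega^2T_{00}+k^2T_{yy}}{{\cal T}_p}=\sum_{m,n\ge0}D_{mn}\,a^m\bar a^n .$$

Since $4\omega^2k^2=1-\gamma^2$, equation (17) gives $D_{mn}=(1-\gamma^2)\,mn\,\Phi_{mn}$ for $m,n\ge1$. On the other hand, (4) gives

$$D_{mn}=\gamma\,(J_1+J_2-Z_{mn})+(1+\gamma^2)\,J_3 . \tag{18}$$

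Here $J_1$, $J_2$ and $J_3$ are the integral (13) with the insertions $|{\rm tr}\,U|^2$, $|{\rm tr}\,V|^2$ and ${\rm tr}\,U\,{\rm tr}\,V^{-1}$. All three are real.

Let $b^\dagger$ be multiplication by ${\rm tr}\,U$ on ${\cal F}$. It adds a box in all possible ways, and its adjoint $b$ removes one. These operators satisfy

$$[b,b^\dagger]=1,\qquad\rho\,b^\dagger=-\gamma\,b^\dagger\rho,\qquad b\rho=-\gamma\,\rho\,b .$$

It follows that $b\rho b^\dagger=\gamma^2b^\dagger\rho b-\gamma\rho$. By Parseval's identity,

$$J_1={\rm Tr}\,(\Pi_mb^\dagger\rho\,\Pi_n\rho\,b),\qquad J_2={\rm Tr}\,(\Pi_m\rho\,b\,\Pi_nb^\dagger\rho),\qquad J_3={\rm Tr}\,(\Pi_mb^\dagger\rho\,b\,\Pi_n\rho).$$

Each is an absolutely convergent sum of finite-dimensional traces, one for each number of boxes, so cyclicity may be used.

Now set $R_m=[\Pi_m,b]$ and expand both commutators in ${\rm Tr}\,(R_m\rho R_n^\dagger\rho)$. The four terms are $\gamma^2J_3-\gamma Z_{mn}$, $\gamma J_2$, $\gamma J_1$ and $J_3$. Their sum is exactly (18).

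The operator $R_m$ is simple. Let $\alpha^+$ be $\alpha$ with an extra row of one box. Then $R_ms_{\alpha^+}=s_\alpha$ if $\ell(\alpha)=m$, and $R_m$ annihilates all other basis vectors. Hence

$$D_{mn}={\rm Tr}\,(R_m\,\rho\,R_n^\dagger\,\rho)=\sum_{\ell(\alpha)=m,\ \ell(\beta)=n}\rho_{\alpha\beta}\,\rho_{\alpha^+\beta^+}, \tag{19}$$

$$\Phi=2\,{\rm Re}\,{\rm Li}_2(a)+\frac1{1-\gamma^2}\sum_{m,n\ge1}\frac{D_{mn}}{mn}\,a^m\bar a^n . \tag{20}$$

These formulae determine the stress tensor for $|a|<r_c$.

Two checks are immediate. At $\gamma=0$ the double sum vanishes and $T_{00}=-T_{yy}={\cal T}_p\,{\rm Re}\,(1-a)^{-1}$, which is the result of [1]. For general $\gamma$, equation (18) gives $\Phi_{11}=\gamma^2Z_{11}/(1+\gamma)^2$. At $\gamma=1$ this agrees with the homogeneous pressure $T_{yy}=-{\cal T}_p{\cal B}$.

## 4 The Final State

### 4.1 Short Wavelengths

Let $1/2<k^2<3/4$. Then $\gamma<0$, so $\rho$ is positive definite. Define

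$$F(a)=\sum_{m\ge0}a^m\,\rho^{1/2}R_m\,\rho^{1/2}.$$

By (19), the Hilbert–Schmidt inner products of the coefficients are the $D_{mn}$. Thus for small $|a|$ the function $F$ is holomorphic with values in a Hilbert space, and

$${\cal D}(a,\bar a)=\|F(a)\|^2 . \tag{21}$$

Suppose ${\cal D}$ can be continued as a real analytic function along a path in spacetime, from early times to a point where $a=a_1$. We show that $|a_1|<1$.

First, $F$ can be continued along the same path. The argument is the one Calabi used to extend isometric embeddings [14]. Treat $a$ and $\bar a$ as independent variables. By compactness, ${\cal D}$ is holomorphic and bounded by some $L$ in a bidisk of fixed radius $\epsilon$ about each point of the path. If (21) holds near one such point, Cauchy's estimate gives

$$\Big\|\frac{F^{(j)}}{j!}\Big\|^2=\frac{\partial_a^j\partial_{\bar a}^j{\cal D}}{(j!)^2}\le L\,\epsilon^{-2j}.$$

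So $F$ extends to the disk of radius $\epsilon$, and (21) persists there by analyticity. Finitely many steps reach a neighborhood of $a_1$.

Second, some matrix elements of $F$ are known exactly. Let $e_m$ be the Schur function of a single column of $m$ boxes, and put $u_m=\rho^{-1/2}e_m$. Since $R_ne_{m+1}=\delta_{mn}e_m$,

$$\langle u_m,F(a)\,u_{m+1}\rangle=a^m . \tag{22}$$

This identity survives analytic continuation. The characters of a single column are $\pm1$, so

$$\|u_m\|^2=\sum_{|\sigma|=m}\frac{|\gamma|^{-\ell(\sigma)}}{z_\sigma}=\binom{m-1+1/|\gamma|}{m},$$

which grows only as a power of $m$. Now (22) implies $|a|^m\le\|F(a)\|\,\|u_m\|\,\|u_{m+1}\|$. Taking $m$th roots and $m\to\infty$ gives $|a|\le1$ throughout a neighborhood of $a_1$. Therefore $|a_1|<1$.

We conclude that **the stress tensor cannot be continued to the time $x^0_*$ along any path**. The same holds for ${\cal B}$. In that case one replaces $R_m$ by $\Pi_m$, and (22) by $(1-a)\langle u_m,Fu_m\rangle=a^m$.

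The pressure $T_{yy}$ is itself singular on every line of constant $y$. Otherwise it would be analytic in a thin strip about that line, up to and including $x^0_*$. Integrating $\partial_0T_{0y}=\partial_yT_{yy}$ and $\partial_0T_{00}=\partial_yT_{0y}$ would then continue ${\cal D}$ to $x^0_*$, which is impossible.

Every observer at rest thus meets a singularity at a time between $x^0_c$ and $x^0_*$. By (14) this window shrinks to zero as $k^2\downarrow1/2$. The singular set then approaches the entire slice $x^0=x^0_*$, although at $k^2=1/2$ only the array is singular.

### 4.2 Near the Solvable Point

For small $\gamma$ of either sign the new singularity can be displayed explicitly. We expand in $\gamma$ at fixed $a$. The sums for $Z_{mn}$ and $D_{mn}$ may be expanded term by term: by the Cauchy–Schwarz inequality their partial sums are locally bounded for ${\rm Re}\,\gamma>-1/2$, so Vitali's theorem applies.

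At first order only the single traces ${\rm tr}\,U^r$ contribute to (15). Such a trace is the sum of all hooks with $r$ boxes, each with sign $(-1)^{\ell(\alpha)-1}$. Thus $\rho_{\alpha\beta}=-\gamma(-1)^{m+n}/r+O(\gamma^2)$ for hooks with $m$ and $n$ rows. All other entries with $|\alpha|>0$ are $O(\gamma^2)$. For $m,n\ge1$ this gives

$$D_{mn}=\gamma^2\sum_{r\ge\max(m,n)}\frac1{r(r+1)}+O(\gamma^3)=\frac{\gamma^2}{\max(m,n)}+O(\gamma^3).$$

The remaining sums are elementary. For the energy density one uses $(m-n)^2/(m^2n)=1/n-2/m+n/m^2$ on the range $m>n$. Writing ${\cal P}(a)=(1-|a|^2)/|1-a|^2$, we find, up to $O(\gamma^3)$,

$${\cal B}=\frac1{|1-a|^2}+\frac{\gamma^2|a|^2}{|1-a|^4}\Big[\frac{\pi^2}6-2\,{\rm Re}\,{\rm Li}_2(a)+{\rm Li}_2(|a|^2)\Big], \tag{23}$$

$${\cal D}=-\gamma+\gamma^2\Big[{\cal P}(a)\log(1-|a|^2)-2\,{\rm Re}\,\frac{\bar a\log(1-a)}{1-\bar a}\Big], \tag{24}$$

$$\frac{T_{00}}{{\cal T}_p}=1+2k^2\,{\rm Re}\,\frac a{1-a}+\gamma^2{\cal E}, \tag{25}$$

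where

$${\cal E}=-{\cal P}(a)\log(1-|a|^2)+{\rm Re}\left[\frac{2\bar a\log(1-a)}{1-\bar a}+\frac{\bar a\,\big({\rm Li}_2(a)-{\rm Li}_2(|a|^2)\big)}{(1-\bar a)^2}\right].$$

All three corrections have a branch point on the whole circle $|a|=1$. For ${\cal E}$, put $a=re^{i\phi}$ with $e^{i\phi}\ne1$. The coefficient of $\log(1-r^2)$ is then $-{\cal P}+\log r^2\;{\rm Re}\,[a/(1-a)^2]$. It cannot vanish identically in $r$, since $\log r$ is not rational. At this order the pressures stay finite away from the array, but their time derivatives diverge logarithmically.

This branch point has a consequence for the exact solution. Fix such a $\phi$ and a small $\epsilon>0$. *For all small real $\gamma$ of either sign, outside a set on which $\int d\gamma/|\gamma|$ is finite, the exact energy density has a singularity in the complex disk $|r-1|<\epsilon$.* In particular the exceptional wavelengths have density zero at $k^2=1/2$.

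To prove this, let $G$ be the union of the disks $|r|<1-\epsilon/2$ and $|r-1|<\epsilon$. Map the unit disk conformally onto $G$ by $r=\psi(\zeta)$, with $\psi(0)=0$, and write $T_{00}=\sum_j c_j(\gamma)\zeta^j$. By (9), $T_{00}$ is jointly holomorphic near $\gamma=\zeta=0$. The functions $j^{-1}\log|c_j|$ are therefore subharmonic and uniformly bounded above near $\gamma=0$. Let $v$ be their upper limit and $v^*$ its upper semicontinuous regularization.

Suppose $v^*(0)\le0$. Then for each $\eta>0$, Hartogs' lemma gives $|c_j|\le e^{\eta j}$ for large $j$ on some disk about $\gamma=0$. Cauchy's estimate for $c_j''(0)$ would make ${\cal E}$ holomorphic on $G$, which it is not. Hence $v^*(0)>0$.

We use two facts of potential theory [15]. The function $v^*$ is subharmonic and equals $v$ outside a polar set, which has zero length. Also, the real points near $0$ of an open set thin at $0$ have finite $\int d\gamma/|\gamma|$. The open set $\{v^*<v^*(0)/2\}$ is thin at $0$ by definition. Outside these two sets $v>0$, so $T_{00}$ does not extend to $G$. By (14) it is holomorphic in the first disk for small real $\gamma$. The singularity must therefore lie in the second.

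## 5 Modulation in Two Directions

The same operators solve a decay that depends on two spatial coordinates. Here the singularity on a time slice is a true divergence.

### 5.1 The Profile

Take $p\ge3$ and turn on a constant magnetic field $2\pi F_{12}=1$. With a suitable orientation the boundary propagator is [16]

$$\langle Y^i(z)Y^j(w)\rangle=-M^{ij}\log(1-z\bar w)-M^{ji}\log(1-\bar zw),\qquad M=\frac12\begin{pmatrix}1&1\\-1&1\end{pmatrix}.$$

That tuned magnetic fields can make crossed potentials solvable is known from the static models of [16]. We consider the time-dependent profile

$$T(X)=2\,e^{X^0/\sqrt2}\,(\lambda_1\cos Y^1+\lambda_2\cos Y^2), \tag{26}$$

and put $a_i=-2\pi\lambda_ie^{x^0/\sqrt2+iy^i}$.

The profile is a sum of four weight one operators. Order them cyclically, with momenta $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$. The contraction of two of them is

$$(1-z\bar w)^{\frac12+kMk'}(1-\bar zw)^{\frac12+k'Mk}.$$

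This equals $|z-w|^2$ for equal momenta, $1$ for opposite momenta, and $1-z\bar w$ for consecutive ones. All products are regular, so (26) is exactly marginal. The coefficient of $a_1^{n_1}a_2^{n_2}\bar a_1^{n_3}\bar a_2^{n_4}$ in ${\cal B}$ is

$$\int\prod_{i=1}^4dU_i\,\det(1-U_i\otimes U_{i+1}^{-1})={\rm Tr}\,(\Pi_{n_1}\rho\,\Pi_{n_2}\rho\,\Pi_{n_3}\rho\,\Pi_{n_4}\rho). \tag{27}$$

Here $U_i\in U(n_i)$, $U_5=U_1$, and $\rho$ is evaluated at $\gamma=1$.

### 5.2 The Pressure

At $\gamma=1$ the operator $\rho$ transposes a diagram $\alpha$ and multiplies it by $(-1)^{|\alpha|}$. Hence (27) counts the diagrams with at most $j=\min(n_1,n_3)$ rows and at most $l=\min(n_2,n_4)$ columns. There are $\binom{j+l}j$ of them.

The sum of $a^m\bar a^n$ over $\min(m,n)=j$ is $|a|^{2j}{\cal P}(a)$. Including the Born–Infeld factor $\sqrt2$, the pressure along the unmodulated directions is

$$T_{33}=-\sqrt2\,{\cal T}_p\,\frac{{\cal P}(a_1)\,{\cal P}(a_2)}{1-|a_1|^2-|a_2|^2}. \tag{28}$$

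### 5.3 The Energy Density

The field $X^0$ keeps its Neumann propagator, so (4) gives $T_{00}=\sqrt2\,{\cal T}_p\langle\!\langle1-\frac12|\sum_i{\rm tr}\,U_i|^2\rangle\!\rangle$.

In (27), the insertions ${\rm tr}\,U_i$, ${\rm tr}\,U_i^{-1}$ and $|{\rm tr}\,U_i|^2$ replace $\Pi_{n_i}$ by $\Pi_{n_i}b^\dagger$, $b\,\Pi_{n_i}$ and $b\,\Pi_{n_i}b^\dagger$, respectively. Also $\rho^2=1$ and $\rho b\rho=-b$. The insertion of $|\sum_i{\rm tr}\,U_i|^2$ therefore gives

$$\sum_{\alpha,\beta}\sum_{i=1}^4\big(\varepsilon_i-\varepsilon_i\varepsilon_{i+1}+\varepsilon_i\varepsilon_{i+1}\varepsilon_{i+2}-\varepsilon_1\varepsilon_2\varepsilon_3\varepsilon_4\big).$$

Here $\alpha$ lies in the $j\times l$ rectangle and $\beta$ is $\alpha$ with one box added. We set $\varepsilon_i=1$ if $\beta$ has at most $n_i$ rows ($i$ odd) or columns ($i$ even), and $\varepsilon_i=0$ otherwise.

Suppose first that $(j,l)\neq(0,0)$. The inner sum vanishes if $\beta$ stays in the rectangle. Otherwise $\beta$ violates either the row bound or the column bound, but not both, and the inner sum equals $2$. The number of such pairs is $\binom{j+l-1}j+\binom{j+l-1}l=\binom{j+l}j$. These terms therefore cancel in $T_{00}$.

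If $j=l=0$, then $\alpha$ is empty and $\beta$ is a single box. The inner sum equals $1$, unless all $n_i$ vanish, in which case it is $0$. Summing the series gives

$$T_{00}=\frac{{\cal T}_p}{\sqrt2}\,\big[1+{\cal P}(a_1)\,{\cal P}(a_2)\big]. \tag{29}$$

The spatial average of (29) is $\sqrt2\,{\cal T}_p$, as energy conservation requires. For $\lambda_2=0$, equations (28) and (29) reduce to the solution of [1], up to the Born–Infeld factor and a rescaling of $y$.

When $|\lambda_1|=|\lambda_2|$, equation (29) describes half of the energy moving towards a square lattice of codimension two, which it would reach at $|a_i|=1$. However, for any nonzero $\lambda_1$ and $\lambda_2$ the pressure (28) has a pole at the earlier time

$$x^0=-\frac1{\sqrt2}\log\big[4\pi^2(\lambda_1^2+\lambda_2^2)\big].$$

The pole occurs at all points of space simultaneously, while the energy density is still smooth.
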